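\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RF}{D_\theta^\alpha}
\newcommand{\ub}{\overline u}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Decay toward traveling wave solutions of nonlocal viscous conservation laws by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Achleitner and Ueda proved that small perturbations of monotone traveling waves decay at an explicit algebraic rate in convex conservation laws with Riesz--Feller diffusion.
We give a short proof of their theorem.
In the nonlocal case, two applications of one maximum principle replace the energy method.
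The proof needs no smallness assumption and yields the decay estimate in every $L^p$ norm.

\smallskip\noindent
\textbf{keywords:} Riesz--Feller operator, traveling waves, maximum principle, one-sided estimate, large perturbations, decay rates
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the large-time behavior of solutions to the Cauchy problem
\begin{equation}\label{eq:CL}
 \partial_t u+\partial_x f(u)=\RF u\quad\text{in }\R\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Throughout, the flux $f\in C^\infty(\R)$ is convex, and $\RF$ is the Riesz--Feller operator, that is, the Fourier multiplier with symbol
\[
 \psi(k)=-|k|^\alpha\exp\big(\mathrm i\,\sgn(k)\,\theta\tfrac\pi2\big),
 \qquad 1<\alpha\le2,\quad |\theta|\le2-\alpha .
\]
For $\theta=0$ it equals $-(-\partial_x^2)^{\alpha/2}$, and for $\alpha=2$ equation~\eqref{eq:CL} is a classical viscous conservation law.
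By a solution we mean a bounded mild solution; see Section~\ref{sec:reformulation}.

A traveling wave is a solution $\ub(x-st)$ with constant speed $s$ whose profile $\ub$ has limits $u_\pm$ at $\pm\infty$.
For $\alpha=2$, the stability theory of such waves goes back to Il'in and Oleinik~\cite{IO}, and Kawashima and Matsumura~\cite{KM} obtained decay rates from weighted energy estimates for the anti-derivative of the perturbation.
For $\alpha<2$, waves with $u_->u_+$ were constructed in~\cite{AHS11,CA} for one-sided operators and in~\cite{Chmaj} for the fractal Burgers equation.
Achleitner and Ueda~\cite{AU} showed that small perturbations of any monotone decreasing wave of~\eqref{eq:CL} decay like $t^{-1/(2\alpha)}$ in $L^2$.
We prove their main theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $1<\alpha\le2$ and $|\theta|\le2-\alpha$, let $f\in C^\infty(\R)$ be convex, and let $\ub(x-st)$ be a traveling wave of~\eqref{eq:CL} with monotone decreasing profile.
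Let $u_0=\ub+W_0'$ with $W_0\in W^{1,1}(\R)\cap W^{1,\infty}(\R)$.
Then~\eqref{eq:CL} has a unique global solution, and
\begin{equation}\label{eq:main}
 \norm{u(\cdot,t)-\ub(\cdot-st)}_{L^p}
 \le C\big(\norm{W_0}_{W^{1,1}}+\norm{W_0}_{W^{1,p}}\big)(1+t)^{-\frac1\alpha(1-\frac1p)}
\end{equation}
for all $t\ge0$ and $1\le p\le\infty$.
The constant $C$ depends only on $\alpha$, $\theta$, $f$, the wave, and an upper bound $M$ for $\norm{W_0}_{W^{1,\infty}}$.
\end{theorem}

\begin{remark}
Theorem~2 of~\cite{AU} is the case $p=2$, with the additional hypothesis that $\norm{W_0}_{W^{1,1}}$ is small.
The constants in its proof also depend on a bound for $\norm{W_0'}_{L^\infty}$.
As in~\cite{AU}, we take the well-posedness of~\eqref{eq:CL} for bounded data from~\cite{DGV,AHS14}.
The only other results we quote are the standard facts about $\RF$ in Appendix~\ref{app:RF}.
\end{remark}

The proof in~\cite{AU} couples energy estimates for the perturbation and its anti-derivative $W$ by interpolation in fractional Sobolev spaces, and uses smallness to absorb the nonlinear term.
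The resulting dissipation bound gives an $L^1$ estimate, which then enters a time-weighted energy estimate through a fractional Nash inequality.

We regard the equation for $W$ as a linear equation, $\partial_tW+b\,\partial_\xi W=\RF W$ with $\xi=x-st$.
Because $f$ is convex and $\ub$ decreases, $\partial_\xi b$ is bounded above by a multiple of $\sup\partial_\xi u$.
For $\alpha<2$ the argument is then the chain
\[
 \norm{W}_{L^\infty}\le M
 \quad\Longrightarrow\quad \partial_\xi u\le Ct^{-2/\alpha}
 \quad\Longrightarrow\quad \norm{W}_{L^1}\le C
 \quad\Longrightarrow\quad \norm{W}_{L^\infty}\le Ct^{-1/\alpha}.
\]
The first and third implications are the same maximum principle.
The second is Gronwall's inequality, which applies to data of any size since $t^{-2/\alpha}$ is integrable at infinity.
Duhamel's formula transfers the decay from $W$ to $\partial_\xi W$.

The maximum principle is a variant of the decay argument of C\'ordoba and C\'ordoba~\cite{CC}, combined with the idea of Constantin and Vicol~\cite{CV} of moving derivatives onto the kernel.
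One-sided bounds are also familiar for~\eqref{eq:CL}.
For the fractal Burgers equation, Oleinik's inequality $\partial_xu\le1/t$ is proved in~\cite{AA} and applied to rarefaction waves in~\cite{PS}, and an $L^2$ bound on the positive part of $\partial_xu$ is used in~\cite{AKV} for the inviscid limit to a shock.
Our observation is that a bounded anti-derivative gives a one-sided bound which is integrable in time, and that this settles the stability problem.
The local case $\alpha=2$ is treated separately.
There we use a shortened form of the scheme of~\cite{AU}, in which an exponential weight suggested by the Hopf--Cole transformation~\cite{Hopf} replaces smallness.

Section~\ref{sec:reformulation} derives the equation for $W$, Section~\ref{sec:stability} proves that $W$ decays, and Section~\ref{sec:rates} deduces Theorem~\ref{thm:main}.

\bigskip\noindent
{\bf Notation.}
We put $\norm{v}_{W^{1,p}}=\norm{v}_{L^p}+\norm{v'}_{L^p}$, and $G(t)=\mathcal F^{-1}[e^{t\psi}]$ is the kernel of the semigroup generated by $\RF$.
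Integrals without limits are over $\R$.
A function on $\R\times(0,\infty)$ is called \emph{regular} if it is smooth and is bounded, together with each of its derivatives, on every strip $\R\times[t_0,T]$ with $0<t_0<T<\infty$.
The letters $c$ and $C$ denote positive constants that depend only on the quantities listed in Theorem~\ref{thm:main}.

\section{Reformulation as a linear problem}\label{sec:reformulation}

We start from the known well-posedness result.

\begin{proposition}[{\cite[Theorem~1.1]{DGV} for $\theta=0$, \cite{AHS14} in general}]\label{prop:WP}
For $f\in C^\infty(\R)$ and $u_0\in L^\infty(\R)$ there is exactly one bounded mild solution of~\eqref{eq:CL}, that is, one $u\in L^\infty(\R\times(0,\infty))$ with
\[
 u(t)=G(t)*u_0-\int_0^t\partial_xG(t-\sigma)*f(u(\sigma))\dd\sigma .
\]
It is regular, solves the equation classically for $t>0$, and satisfies $\norm{u(t)}_{L^\infty}\le\norm{u_0}_{L^\infty}$.
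\end{proposition}

This gives existence and uniqueness in Theorem~\ref{thm:main}, and shows that $\ub$ is smooth with bounded derivatives.
From now on the hypotheses of that theorem are in force, and we exclude the trivial case $W_0=0$.

We pass to the variable $\xi=x-st$, keeping the name $u$.
This replaces $f$ by the convex flux $h(v)=f(v)-sv$ and makes $\ub$ a stationary solution.
Set
\[
 U=u-\ub,\qquad b=\int_0^1h'\big((1-\lambda)\ub+\lambda u\big)\dd\lambda,
 \qquad\text{so that}\quad h(u)-h(\ub)=bU .
\]
Let $K\ge1$ bound $|h'(v)|$ and $h''(v)$ for $|v|\le\norm{\ub}_{L^\infty}+M$.
Since $h''\ge0$ and $\ub'\le0$,
\begin{equation}\label{eq:b}
 |b|\le K,\qquad |b-h'(\ub)|\le K|U|,\qquad \partial_\xi b\le K\max\{\partial_\xi u,0\}.
\end{equation}
We define $W$ by $W(0)=W_0$ and the case $r=0$ of the formula
\begin{equation}\label{eq:Duhamel}
 W(t)=G(t-r)*W(r)-\int_r^tG(t-\sigma)*(bU)(\sigma)\dd\sigma,\qquad 0\le r<t .
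\end{equation}
The formula then holds for all $r$ by the semigroup property.
Differentiating it for $r=0$ and comparing with the mild equations for $u$ and $\ub$, we find $\partial_\xi W=U$.
Finally, as $\alpha>1$, the kernel bound~\eqref{eq:G} allows us to fix $\tau\in(0,1]$ with
\begin{equation}\label{eq:tau}
 K\int_0^\tau\norm{\partial_\xi G(\sigma)}_{L^1}\dd\sigma\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:local}
The function $W$ is regular and solves
\begin{equation}\label{eq:W}
 \partial_tW+b\,\partial_\xi W=\RF W .
\end{equation}
For $1\le p\le\infty$ and $t\ge0$ we have $\norm{W(t)}_{W^{1,p}}\le Ce^{Ct}\norm{W_0}_{W^{1,p}}$.
For each $t>0$, both $W$ and $\partial_\xi u$ tend to zero as $|\xi|\to\infty$.
\end{lemma}

\begin{proof}
For $r>0$ the datum and the source in~\eqref{eq:Duhamel} are smooth with bounded derivatives, which gives the first assertion.
Next, $U=G*W_0'+\mathcal BU$, where
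\[
 (\mathcal BV)(t)=-\int_0^t\partial_\xi G(t-\sigma)*(bV)(\sigma)\dd\sigma .
\]
By~\eqref{eq:tau}, the linear map $\mathcal B$ has norm at most $\frac14$ with respect to $\sup_{t\le\tau}\norm{V(t)}_{L^p}$, for every $p$.
Since $U$ is bounded, $U=\sum_{n\ge0}\mathcal B^n(G*W_0')$ on $[0,\tau]$, and so $\norm{U(t)}_{L^p}\le2\norm{W_0'}_{L^p}$ there.
Restarting at $\tau,2\tau,\dots$ gives the stated bound for $U$, and~\eqref{eq:Duhamel} gives it for $W$.

For $t>0$ the functions $W(t)$, $U(t)$ and $\ub'$ are integrable and Lipschitz, so they vanish at infinity.
So does $\partial_\xi U(t)$, because $\partial_\xi^2U(t)$ is bounded, and hence so does $\partial_\xi u=\partial_\xi U+\ub'$.
\end{proof}

\section{Asymptotic stability of the anti-derivative}\label{sec:stability}

The aim of this section is the following result, in which $N=\norm{W_0}_{W^{1,1}}$.

\begin{theorem}\label{thm:W}
For all $t>0$ we have $\norm{W(t)}_{L^1}\le CN$ and $\norm{W(t)}_{L^\infty}\le CNt^{-1/\alpha}$.
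\end{theorem}

For $\alpha<2$, let $\nu$ be the kernel in the integral representation~\eqref{eq:RF} of $\RF$.
We fix a function $\phi\in C_c^\infty(\R\setminus\{0\})$ with $0\le\phi\le\nu$ and $\mu:=\int\phi\dd z>0$.

\begin{lemma}\label{lem:MP}
Let $w$ be regular, with $w(\xi,t)\to0$ as $|\xi|\to\infty$ for each $t>0$.
Suppose that $\partial_tw+a\,\partial_\xi w\le\RF w$ for some real function $a$.
Then $m(t)=\sup_\xi w(\xi,t)$ is non-increasing.
If moreover $\alpha<2$, and for some $A>0$ and $k\in\{1,2\}$
\begin{equation}\label{eq:average}
 \int w(\xi+Rz,t)\,\phi(z)\dd z\le AR^{-k}\qquad\text{for all }\xi\in\R\text{ and }R,t>0,
\end{equation}
then $m(t)\le CAt^{-k/\alpha}$.
\end{lemma}

\begin{proof}
The function $m$ is non-negative and locally Lipschitz.
Let $t$ be a point where it is differentiable.
If $m(t)=0$, then $m'(t)=0$.
Otherwise the supremum is attained at some $\xi_0$, where $\partial_\xi w=0$.
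Since $m-w(\xi_0,\cdot)$ has a minimum at $t$,
\[
 m'(t)=\partial_tw(\xi_0,t)\le\RF w(\xi_0,t)\le0 .
\]
Thus $m$ is non-increasing.
Under the additional hypotheses, \eqref{eq:RF}, the homogeneity of $\nu$ and the inequality $\nu\ge\phi$ give, for every $R>0$,
\[
 \RF w(\xi_0,t)=-R^{-\alpha}\int\big(m(t)-w(\xi_0+Rz,t)\big)\,\nu(z)\dd z
 \le-R^{-\alpha}\big(\mu\,m(t)-AR^{-k}\big).
\]
Choosing $R$ with $AR^{-k}=\mu\,m(t)/2$, we get $m'\le-cA^{-\alpha/k}m^{1+\alpha/k}$.
If $m(t)>0$, it follows that $(m^{-\alpha/k})'\ge cA^{-\alpha/k}$ almost everywhere on $(0,t)$, and so $m(t)^{-\alpha/k}\ge cA^{-\alpha/k}t$.
\end{proof}

Applied to $\pm W$, the lemma shows that $\norm{W(t)}_{L^\infty}$ is non-increasing for $t>0$.
By~\eqref{eq:Duhamel} its limit as $t\to0$ is at most $\norm{W_0}_{L^\infty}$.
Therefore
\begin{equation}\label{eq:Wbounded}
 \norm{W(t)}_{L^\infty}\le M .
\end{equation}
We shall also use the identity
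\begin{equation}\label{eq:eta}
 \frac{\mathrm d}{\mathrm dt}\int\eta(W)\dd\xi=\int\eta'(W)\,\RF W\dd\xi-\int b\,\partial_\xi\eta(W)\dd\xi
\end{equation}
for smooth convex $\eta$ with $\eta(0)=\eta'(0)=0$.
It follows from~\eqref{eq:W}, in the sense of absolutely continuous functions of $t>0$, because $W$ is regular and $\eta'(W)=O(|W|)$ is bounded in $L^1$ locally in time.
An admissible choice is $\eta_\varepsilon(w)=\sqrt{\varepsilon^2+w^2}-\varepsilon$, which satisfies $|\eta_\varepsilon'|\le1$ and increases to $|w|$ as $\varepsilon\downarrow0$.

\begin{proof}[Proof of Theorem~\ref{thm:W} for $\alpha<2$]
\emph{Step 1: the one-sided bound.}
The function $v=\partial_\xi u$ satisfies
\[
 \partial_tv+h'(u)\,\partial_\xi v=\RF v-h''(u)\,v^2\le\RF v .
\]
Since $v=\ub'+\partial_\xi^2W\le\partial_\xi^2W$, two integrations by parts and~\eqref{eq:Wbounded} give
\[
 \int v(\xi+Rz,t)\,\phi(z)\dd z\le R^{-2}\int W(\xi+Rz,t)\,\phi''(z)\dd z\le M\norm{\phi''}_{L^1}R^{-2}.
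\]
Lemma~\ref{lem:MP} with $k=2$ yields $\partial_\xi u\le Ct^{-2/\alpha}$.
By~\eqref{eq:b}, also $\partial_\xi b\le Ct^{-2/\alpha}$.

\smallskip
\emph{Step 2: the $L^1$ bound.}
Take $\eta=\eta_\varepsilon$.
For fixed $t$ and $z$, convexity gives
\[
 \eta'(W(\xi))\big(W(\xi+z)-W(\xi)-z\,\partial_\xi W(\xi)\big)
 \le\eta(W(\xi+z))-\eta(W(\xi))-z\,\partial_\xi\eta(W(\xi)),
\]
and the right-hand side has integral zero in $\xi$.
Hence $\int\eta'(W)\,\RF W\dd\xi\le0$ by~\eqref{eq:RF}.
Here Fubini's theorem applies because the left-hand side is $O\big(|W(\xi)|\min\{|z|,z^2\}\big)$.
Integrating by parts in~\eqref{eq:eta} and using Step~1, we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\int\eta(W)\dd\xi\le\int(\partial_\xi b)\,\eta(W)\dd\xi\le Ct^{-2/\alpha}\int\eta(W)\dd\xi .
\]
As $2/\alpha>1$, Gronwall's inequality and the limit $\varepsilon\to0$ give $\norm{W(t)}_{L^1}\le C\norm{W(1)}_{L^1}$ for $t\ge1$.
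Together with Lemma~\ref{lem:local} on $[0,1]$, this shows $\norm{W(t)}_{L^1}\le CN$ for all $t$.

\smallskip
\emph{Step 3: the decay.}
By Step~2, the functions $\pm W$ satisfy~\eqref{eq:average} with $k=1$ and $A=CN\norm{\phi}_{L^\infty}$.
Lemma~\ref{lem:MP} gives $\norm{W(t)}_{L^\infty}\le CNt^{-1/\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W} for $\alpha=2$]
Now $\RF=\partial_\xi^2$.
In~\eqref{eq:eta} write $b=h'(\ub)+(b-h'(\ub))$.
The first summand contributes $\int h''(\ub)\,\ub'\,\eta(W)\dd\xi\le0$, so~\eqref{eq:b} gives
\[
 \frac{\mathrm d}{\mathrm dt}\int\eta(W)\dd\xi\le\int\big(K|\eta'(W)|-\eta''(W)\big)\,U^2\dd\xi .
\]
First take $\eta(w)=\cosh((K+1)w)-1$.
Then $\eta''-K|\eta'|\ge1$, and $\eta(w)\le Cw^2$ for $|w|\le M$.
With $m(t)=\norm{W(t)}_{L^\infty}$ we conclude that
\begin{equation}\label{eq:dissipation}
 \int_t^\infty\norm{U(\sigma)}_{L^2}^2\dd\sigma\le C\,m(t)\norm{W(t)}_{L^1},\qquad t>0 .
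\end{equation}
Next take $\eta=\eta_\varepsilon$ and let $\varepsilon\to0$.
This gives $\norm{W(t)}_{L^1}\le\norm{W(1)}_{L^1}+K\int_1^t\norm{U}_{L^2}^2\dd\sigma$ for $t\ge1$.
By~\eqref{eq:dissipation}, \eqref{eq:Wbounded} and Lemma~\ref{lem:local}, $\norm{W(t)}_{L^1}\le CN$ for all $t$.

Finally, $2m^{3/2}\le\int\big|\partial_\xi|W|^{3/2}\big|\dd\xi\le\frac32\norm{W}_{L^1}^{1/2}\norm{U}_{L^2}$.
Since $m$ is non-increasing, \eqref{eq:dissipation} yields
\[
 \tfrac t2\,m(t)^3\le CN\int_{t/2}^t\norm{U(\sigma)}_{L^2}^2\dd\sigma\le CN^2m(t/2).
\]
Multiplying by $t^{1/2}$, we see that the finite number $Q=\sup_{0<t\le T}t^{1/2}m(t)$ satisfies $Q^3\le CN^2Q$.
Thus $Q\le CN$ for every $T$.
\end{proof}

\section{Convergence rate of the perturbation}\label{sec:rates}

It remains to pass from $W$ to $U=\partial_\xi W$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\gamma=\frac1\alpha(1-\frac1p)\in[0,1)$ and $E=\norm{W_0}_{W^{1,1}}+\norm{W_0}_{W^{1,p}}$.
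Interpolating the two bounds of Theorem~\ref{thm:W} for $t\ge1$, and using Lemma~\ref{lem:local} for $t\le1$, we get
\begin{equation}\label{eq:Wp}
 \norm{W(t)}_{L^p}\le CE(1+t)^{-\gamma},\qquad t\ge0 .
\end{equation}
For $t\ge\tau$, differentiate~\eqref{eq:Duhamel} with $r=t-\tau$ and put the derivative on $G$ in both terms.
By~\eqref{eq:tau},
\[
 \norm{U(t)}_{L^p}\le\norm{\partial_\xi G(\tau)}_{L^1}\norm{W(t-\tau)}_{L^p}+\tfrac14\sup_{t-\tau\le\sigma\le t}\norm{U(\sigma)}_{L^p}.
\]
In this range of $\sigma$ we have $(1+t)^\gamma\le2(1+\sigma)^\gamma$.
For $t\le\tau$, Lemma~\ref{lem:local} gives $\norm{U(t)}_{L^p}\le CE$.
Hence $Y=\sup_{0\le t\le T}(1+t)^\gamma\norm{U(t)}_{L^p}$, which is finite by the same lemma, satisfies $Y\le CE+\frac12Y$.
Since $T$ is arbitrary, \eqref{eq:main} follows.
\end{proof}

\begin{remark}
For $p=2$, estimates~\eqref{eq:main} and~\eqref{eq:Wp} give $\norm{W(t)}_{H^1}\le CE(1+t)^{-1/(2\alpha)}$.
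This is the decay estimate of~\cite[Theorem~4]{AU}, again without smallness.
\end{remark}

\appendix
\section{Facts on Riesz--Feller operators}\label{app:RF}

We have used two standard facts, both recorded in~\cite[Lemma~2.1 and Proposition~2.3]{AK}.
First, for $1<\alpha\le2$ and $|\theta|\le2-\alpha$, the kernels $G(t)$, $t>0$, are smooth probability densities with
\begin{equation}\label{eq:G}
 G(t)*G(\sigma)=G(t+\sigma),\qquad \norm{\partial_xG(t)}_{L^1}\le Ct^{-1/\alpha}.
\end{equation}
Second, for $1<\alpha<2$ there are constants $c_\pm\ge0$ with $c_++c_->0$ such that
\begin{equation}\label{eq:RF}
 \RF v(x)=\int\big(v(x+z)-v(x)-z\,v'(x)\big)\,\nu(z)\dd z,
 \qquad \nu(z)=\frac{c_\pm}{|z|^{1+\alpha}}\quad\text{for }\pm z>0 .
\end{equation}
This identity holds for Schwartz functions.
The integral converges absolutely for all $v\in C_b^2(\R)$ and defines $\RF$ on that space.

\end{document}
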